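\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\title[Non-algebraic K\"ahler threefolds with endomorphisms]
{A short proof of the classification of \\ non-algebraic K\"ahler threefolds with endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

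\begin{abstract}
We give a short proof of the H\"oring--Peternell classification of non-algebraic compact K\"ahler threefolds with a non-invertible endomorphism. It uses neither Mori theory nor abundance.
\end{abstract}

\subjclass[2020]{32J17, 32H02, 32J27, 14E20}
\keywords{endomorphism, compact K\"ahler manifold, deck transformation, cycle space}

\maketitle
\tableofcontents

\section{Introduction}

A surjective holomorphic self-map of a compact complex manifold is called an endomorphism. Few manifolds have one of degree at least two; for the projective case see for instance \cite{Ame03, FN07, AKP08, NZ09}. The non-algebraic compact K\"ahler threefolds with this property were determined by H\"oring and Peternell \cite{HP09}.

In this paper we give new proofs of their three theorems. The first one holds in any dimension and shows how an endomorphism can force algebraicity.

\begin{theorem} \label{thmkappa}
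A compact K\"ahler manifold $X$ with $\kappa(X)=\dim X-1$ that has a dominant meromorphic self-map of degree $d>1$ is projective.
\end{theorem}

The classification itself has two parts.

\begin{theorem} \label{thmA}
Let $f$ be an endomorphism of degree $d>1$ of a non-algebraic compact K\"ahler threefold $X$. If $X$ is not uniruled, then some \'etale cover of $X$ belongs to the following list.
\begin{enumerate}
\item $\kappa(X)=0:$
\begin{enumerate}
\item a torus;
\item $Y \times E$, with $Y$ bimeromorphic to a torus or a K3 surface and $E$ an elliptic curve.
\end{enumerate}
\item $\kappa(X)=1:$
\begin{enumerate}
\item $C \times A$, with $C$ a curve of genus at least two and $A$ a two-dimensional torus with $a(A) \leq 1$;
\item $E \times S$, with $E$ an elliptic curve and $S$ an elliptic surface with $a(S)=1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thmB}
Let $f$ be an endomorphism of degree $d>1$ of a uniruled non-algebraic compact K\"ahler threefold $X$. After replacing $X$ by an \'etale cover and $f$ by a lift, one of the following holds.
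\begin{enumerate}
\item $f$ is ramified, $X=S \times \PP^1$, and $f$ induces an automorphism of the compact K\"ahler surface $S$. Here $(a(X),a(S))$ is $(1,0)$ or $(2,1)$.
\item $f$ is ramified, $X=\PP(\sE)$ for a direct sum $\sE$ of two line bundles on a torus $A$, and $f$ induces an endomorphism of $A$ of degree at least two. Here $(a(X),a(A))$ is $(0,0)$, $(1,0)$, $(1,1)$ or $(2,1)$.
\item $f$ is \'etale and $X=\PP(\sE)$ for a rank two bundle $\sE$ on a non-algebraic torus, with $c_1^2(\sE)=4c_2(\sE)$.
\end{enumerate}
\end{theorem}

Sorting the ramified cases by the algebraic dimension $a(X)$ gives \cite[Thm.~1.3]{HP09}. We get slightly more, since there the splitting of $\sE$ is asserted only for $a(X) \leq 1$.

The original proof, the only one we know of, runs an equivariant minimal model program, classifies its end products according to Kodaira dimension and algebraic dimension, and then undoes the contractions. It relies on the contraction and abundance theorems for K\"ahler threefolds \cite{Pet98, Pet01}, on $C_{n,m}$, on the Beauville--Bogomolov decomposition, on the structure theory of \cite{CP00}, on the finiteness theorem \cite[Thm.~A]{NZ09} and on results about endomorphisms of singular surfaces \cite{Nak08}. None of these is used here. Two observations take their place.

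\begin{itemize}
\item A deck transformation of an iterate $f^n$ acts trivially on cohomology, so it is controlled by the theorem of Fujiki and Lieberman. Central elements of $\pi_1(X)$ give such transformations. This proves Theorem \ref{thmA} with no analysis of singular fibres.
\item The integer $2\chi(\sO_C)+K_X \cdot C$ attached to a curve $C$ is multiplied by $d$ under pull-back. If $f$ has degree one on the base of the rationally connected quotient, this prevents the fibres from degenerating. For larger degree we find a two-form without zeros, which has the same effect. So a uniruled $X$ is a $\PP^1$-bundle, and no contraction is needed.
\end{itemize}

Several ingredients are taken from earlier work. Van Limbeek \cite{vL18} proved, by studying deck transformations, that a compact K\"ahler manifold has an \'etale cover with a torus factor if it has a non-trivial holomorphic self-cover whose iterates are all Galois. Proposition \ref{propsplit} is a special case, for which we include a direct proof; our contribution is to show that the hypothesis always holds on a cover of $X$. Proposition \ref{propbundle} adapts the case distinction and the intersection computation of Amerik \cite[Sect.~2]{Ame03}. The use of fixed points as a multisection comes from \cite{FN07, HP09}, and that of a surface model without curves from \cite{HP09}. Equivariant resolutions and the action of $f$ on the cycle space appear in \cite{NZ09}.

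{\em Guide to the reader.} Section \ref{secbasic} states the general theorems that we quote and proves Theorem \ref{thmkappa}. Section \ref{sectori} contains the argument with deck transformations, from which Theorem \ref{thmA} is deduced in Section \ref{secnonuniruled}. Section \ref{secuniruled} proves Theorem \ref{thmB} and can be read right after Section \ref{secbasic}.

\section{Notation and basic results} \label{secbasic}

Manifolds are connected, and \'etale covers are finite and connected. Such covers preserve the Kodaira dimension, the algebraic dimension and uniruledness. A fibration is a proper surjective morphism with connected fibres onto a normal variety. For the Iitaka fibration and the algebraic dimension we refer to \cite{Uen75}.

\subsection{Classical theorems}

Let $X$ be a compact K\"ahler manifold.

\begin{theorem}[Kodaira, Moishezon, Campana \cite{Cam81}] \label{thmproj}
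Each of the following conditions implies that $X$ is projective:
\begin{enumerate}
\item $X$ has a rational K\"ahler class, which is the case if $H^0(X,\Omega^2_X)=0$;
\item $a(X)=\dim X$;
\item two general points of $X$ lie on a connected compact curve.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Cor.~1.2]{Bru06}}] \label{thmbrunella}
If $\dim X=3$ and $X$ is not uniruled, then $K_X$ is pseudoeffective.
\end{theorem}

Let $\alpha: X \to A$ be the Albanese map, and let $\Aut^\tau(X)$ be the group of automorphisms acting trivially on $H^*(X,\R)$. Every $t \in \Aut^\tau(X)$ acts on $A$ by a translation. So there is a homomorphism
$$
j: \Aut^\tau(X) \to A, \qquad \alpha(t(x))=\alpha(x)+j(t).
$$

\begin{theorem}[\cite{Fuj78a, Lie78}] \label{thmFL}
If $X$ is not uniruled, then $\Aut^0(X)$ is a compact torus, it has finite index in $\Aut^\tau(X)$, and $\ker j$ is finite.
\end{theorem}

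\begin{theorem}[\cite{Bar75, Fuj78b, Lie78}; \cite{DS07}] \label{thmcycles}
The effective one-cycles on $X$ of volume at most $c$ form a compact complex space. The pull-back of cycles by a finite endomorphism of $X$ is continuous and compatible with the pull-back in cohomology.
\end{theorem}

Recall also that the volumes of the subvarieties of $X$ have a positive lower bound.

\begin{theorem}[\cite{Cam04, GHS03}] \label{thmRC}
There is an almost holomorphic fibration $X \dashrightarrow Z$, the rationally connected quotient, whose general fibre is rationally connected and whose base is a non-uniruled compact K\"ahler manifold. Every holomorphic form on $X$ is a pull-back from $Z$.
\end{theorem}

From the classification of surfaces we need the following facts.

\begin{theorem}[\cite{BHPV04}] \label{thmsurfaces}
Let $Z$ be a compact K\"ahler surface.
\begin{enumerate}
\item If $Z$ is not uniruled and $\chit(Z)=0$, then $Z$ is a torus, a bielliptic surface or a minimal surface with $\kappa(Z)=1$.
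\item If $Z$ is minimal and non-algebraic, then $Z$ is a torus, a K3 surface, or $\kappa(Z)=a(Z)=1$. Moreover there is a fibration $r: Z \to Y$ contracting every curve of $Z$. For $a(Z)=1$ it is an elliptic fibration. For $a(Z)=0$ it is bimeromorphic, and $Y$ has at most rational double points and contains no curve.
\end{enumerate}
\end{theorem}

\subsection{Endomorphisms}

The next lemma is well known; for (2) compare \cite[Thm.~4.1]{AKP08}.

\begin{lemma} \label{lembasic}
Let $f$ be an endomorphism of degree $d$ of a compact K\"ahler manifold $X$.
\begin{enumerate}
\item The map $f$ is finite and $f^*$ is bijective on $H^*(X,\Q)$. Every automorphism $t$ with $f^n \circ t=f^n$ lies in $\Aut^\tau(X)$. There is an \'etale affine map $h: A \to A$ with $\alpha \circ f=h \circ \alpha$.
\item If $K_X$ is pseudoeffective, then $f$ is \'etale.
\item Every \'etale cover of $X$ is dominated by an \'etale cover to which $f$ lifts.
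\item If $\pi: X \to Y$ is a fibration and $\pi \circ f=g \circ \pi$ with $g$ finite, then $f$ maps each fibre onto a fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $f_*f^*=d \cdot \mathrm{id}$, both $f^*$ and $f_*$ are bijective. The class of a subvariety is non-zero, so $f$ contracts none. The other assertions follow from the bijectivity of $f^*$.

(2) If $R$ is the ramification divisor, then $K_X=(f^n)^*K_X+\sum_{i<n}(f^i)^*R$. Take degrees with respect to a K\"ahler class. If $R \neq 0$, the right-hand side tends to infinity with $n$.

(3) The finitely generated group $\pi_1(X)$ has finitely many subgroups of index at most $k$. Their intersection is normal, of finite index, and mapped into itself by every endomorphism of $\pi_1(X)$.

(4) For a fibre $F$ the map $f^{-1}(F) \to F$ is open and closed, and its source is a finite disjoint union of fibres.
\end{proof}

\subsection{Endomorphisms that preserve a fibration by curves}

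\begin{proposition} \label{propcurves}
Let $\pi: X \to Y$ be a surjective morphism from a compact K\"ahler manifold of dimension $n \geq 2$ to a projective variety, whose general fibre $F$ is a connected curve. Then $X$ is projective in each of the following cases:
\begin{enumerate}
\item some line bundle $L$ satisfies $L \cdot F \neq 0$;
\item $\pi \circ f=g \circ \pi$, where $f: X \dashrightarrow X$ is dominant of degree $d>1$ and $g$ is an automorphism of $Y$ fixing the cohomology class of a hyperplane section.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $L$ is very ample on $F$. The sheaf $\pi_*L \otimes \sO_Y(k)$ is globally generated for $k \gg 0$. Hence $a(X)=n$.

(2) We first show that $d$ is not an eigenvalue of $f^*$ on $H^0(X,\Omega^2_X)$. Let $f^*\sigma=\lambda\sigma$ with $\sigma \neq 0$, and let $\eta$ be the Fubini--Study form on $Y$. Since $\pi^*g^*\eta$ is cohomologous to $\pi^*\eta$, the integral
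$$
I=\int_X \sigma \wedge \bar\sigma \wedge \pi^*\eta^{n-2}
$$
satisfies $d \cdot I=|\lambda|^2 I$. If $I \neq 0$, then $|\lambda|=\sqrt d$. If $I=0$, the semipositive integrand vanishes, which means that $\sigma$ annihilates the vectors tangent to the general fibres. Being closed, $\sigma$ then comes from a form $\sigma_Y$ on a dense Zariski open set $Y^0 \subset Y$. Put $I'=\int_{Y^0} \sigma_Y \wedge \bar\sigma_Y \wedge \eta^{n-3}>0$. For a K\"ahler form $\omega$ we have
$$
I' \cdot \int_F \omega=\int_X \sigma \wedge \bar\sigma \wedge \pi^*\eta^{n-3} \wedge \omega .
$$
So $I'$ is finite and does not change if $\eta$ is replaced by $g^*\eta$. Pulling back by $g$ gives $|\lambda|=1$.

Now $f^*$ is an endomorphism of the Hodge structure $H^2(X,\Q)$. By what we have shown, its generalised eigenspace $V$ for the eigenvalue $d$ is of type $(1,1)$. A general fibre misses the indeterminacy locus of $f$ and maps onto a fibre with degree $d$. Thus $f^*c \cdot F=d\,(c \cdot F)$ for every class $c$. The non-zero linear form $c \mapsto c \cdot F$ therefore vanishes on all the other generalised eigenspaces, so it does not vanish on $V$. By the Lefschetz $(1,1)$-theorem we are in case (1).
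\end{proof}

\begin{proof}[Proof of Theorem \ref{thmkappa}]
We may assume $\dim X \geq 2$. After blowing up, some system $|mK_X|$ defines the Iitaka fibration as a morphism $\pi: X \to Y \subset \PP^N$. The self-map acts injectively, hence bijectively, on $H^0(X,mK_X)$. So it induces a linear automorphism of $Y$, and Proposition \ref{propcurves} applies.
\end{proof}

\section{Families of tori} \label{sectori}

In this section $X$ is a non-uniruled compact K\"ahler manifold and $f$ is an \'etale endomorphism of $X$. The group $\Gamma=\pi_1(X,x)$ acts transitively on each of the sets $f^{-n}(x)$.

\begin{definition}
A subgroup $N \subset \Gamma$ is {\em bounded} if the cardinalities of its orbits on $f^{-n}(x)$ are bounded independently of $n$.
\end{definition}

A product of two bounded normal subgroups is bounded, and so is a group with a bounded subgroup of finite index. If $V \ni x$ is a submanifold, the cardinalities of the orbits of $\pi_1(V,x)$ are the degrees over $V$ of the connected components of $f^{-n}(V)$.

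\begin{definition}
A {\em family of tori on $X$} consists of a dense Zariski open set $U \subset X$, a proper holomorphic submersion $\sT \to U$ whose fibres $T_x$ are tori, a holomorphic section $x \mapsto 0_x$, and a holomorphic map $\ev: \sT \to X$ with $\ev(0_x)=x$. Its {\em group} is $N=\ev_*\pi_1(T_x,0_x) \subset \Gamma$.
\end{definition}

For example, a proper submersion $U \to Y^0$ whose fibres are tori gives the family $\sT=U \times_{Y^0} U$ with the diagonal section.

The section gives $\pi_1(\sT)=\pi_1(T_x) \rtimes \pi_1(U)$, and $\pi_1(U) \to \Gamma$ is surjective. Hence $N$ is normal in $\Gamma$, and the monodromy action of $\pi_1(U)$ on $\pi_1(T_x)$ induces the conjugation action of $\Gamma$ on $N$. Whether $N$ is bounded does not depend on $x \in U$.

We say that $X$ has {\em stable Albanese dimension} if $\dim \alpha(X)$ does not increase on any \'etale cover. Since this number is at most $\dim X$, the condition holds on some \'etale cover, and then on all higher ones.

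\begin{proposition} \label{proptori}
Suppose that $X$ has stable Albanese dimension. Let $\sT$ be a family of tori on $X$ such that $\alpha \circ \ev$ is constant on every $T_x$. If the monodromy is finite, or if $\dim T_x=1$, then the group $N$ is bounded.
\end{proposition}

\begin{proof}
{\em Step 1. The centraliser of $N$ has finite index in $\Gamma$.}
This is clear if the monodromy is finite. It is also clear if $N$ has rank at most one, since then $\Aut(N)$ is finite. So let $\dim T_x=1$ and $\pi_1(T_x) \simeq N$.

In this case the monodromy factors through $\Gamma$. Thus the period of $T_x$ is a holomorphic function $\tau$ on the preimage of $U$ in the universal cover $\tilde X$. It takes values in the upper half-plane, which is isomorphic to a disc. By the Riemann extension theorem and the open mapping theorem, it extends to a map from $\tilde X$ to the upper half-plane. Its composition with the modular function descends to the compact manifold $X$, so $\tau$ is constant. Hence the monodromy acts by automorphisms of the elliptic curve $(T_x,0_x)$, and it is finite.

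{\em Step 2. Deck transformations.}
By Lemma \ref{lembasic} there is an \'etale cover $p: (X',x') \to (X,x)$ with a lift $f'$ of $f$ such that $\Gamma'=\pi_1(X',x')$ centralises $N$. Then $N'=N \cap \Gamma'$ is central in $\Gamma'$. Let $\alpha'$, $h'$, $j'$ be the maps attached to $(X',f')$ in Section \ref{secbasic}. By hypothesis $\alpha'(X') \to \alpha(X)$ is generically finite. We may take $x$ general, so that its fibre over $\alpha(x)$ is finite.

Let $z \in N'$. It is represented by a loop $\gamma$ in $X'$ on which $\alpha \circ p$ is constant. By the choice of $x$, the map $\alpha'$ is constant on $\gamma$. Since $h'$ is finite, $\alpha'$ is also constant on every lift of $\gamma$ through $(f')^n$. In other words
$$
\alpha'(z \cdot w)=\alpha'(w) \qquad \text{for all } w \in (f')^{-n}(x').
$$
As $z$ is central, the permutation $w \mapsto z \cdot w$ commutes with $\Gamma'$. So it is the restriction of a deck transformation $t$ of $(f')^n$. We have $t \in \Aut^\tau(X')$ by Lemma \ref{lembasic}, and $j'(t)=0$ by the displayed equality. Therefore every $N'$-orbit has at most $|\ker j'|$ elements. This number is finite by Theorem \ref{thmFL}.

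The map $p: (f')^{-n}(x') \to f^{-n}(x)$ is $\Gamma'$-equivariant. So some $N$-orbit in $f^{-n}(x)$ has at most $[N:N'] \cdot |\ker j'|$ elements. Since $N$ is normal, all its orbits have the same cardinality.
\end{proof}

\section{Non-uniruled manifolds} \label{secnonuniruled}

Theorem \ref{thmA} amounts to saying that an \'etale cover of $X$ has a torus factor. We deduce this from the equality $\deg h=\deg f$, where $h$ is the induced map on the Albanese torus $A$.

\subsection{Splitting off a torus}

\begin{proposition}[cf.\ \cite{vL18}] \label{propsplit}
Let $f$ be an \'etale endomorphism of degree $d>1$ of a non-uniruled compact K\"ahler manifold $X$. Then $\deg h \leq d$. If equality holds, $X$ has an \'etale cover $T \times Y$ with $T$ a torus of positive dimension.
\end{proposition}

\begin{proof}
The covering $X_n=\{(x,a) \in X \times A \mid \alpha(x)=h^n(a)\}$ of $X$ is connected, because $\pi_1(X) \to \pi_1(A)$ is onto. The covering $f^n$ factors through $(f^n,\alpha): X \to X_n$. This gives the inequality.

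Suppose that $\deg h=d$, so that $X \simeq X_n$. Let $u$ be the linear part of $h$. Then $\ker u^n$ acts on $X$ by deck transformations of $f^n$, hence
\begin{equation} \label{eqkernel}
\ker u^n \subset j(\Aut^\tau(X)) \qquad \text{for all } n.
\end{equation}
Put $A_0=j(\Aut^0(X))$. A holomorphic vector field $v$ on $X$ pulls back under the \'etale map $f$, and $u(\alpha_* f^*v)=\alpha_* v$. Thus $u(A_0)=A_0$. Let $\bar u$ be the induced isogeny of $A/A_0$. The group $\ker \bar u^n$ is the image of $\ker u^n$, so its order is bounded by \eqref{eqkernel} and Theorem \ref{thmFL}. Therefore $\bar u$ is an automorphism.

Write the characteristic polynomial of $u$ on $H_1(A,\Z)$ as $PQ$, where $Q$ collects the monic irreducible factors with constant term $\pm 1$. Let $A_P$ and $A_Q$ be the identity components of $\ker P(u)$ and $\ker Q(u)$. Then $A_P \times A_Q \to A$ is an isogeny, and $A_P \neq 0$ since $|P(0)|=d$. The characteristic polynomial of the automorphism $\bar u$ is prime to $P$, so $A_P \subset A_0$.

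Hence there is a subtorus $T \subset \Aut^0(X)$ mapping isogenously onto $A_P$, and so onto $A/A_Q$. The map $X \to A/A_Q$ is $T$-equivariant. It is therefore a submersion, and if $Y$ is a connected component of a fibre, the action $T \times Y \to X$ is an \'etale cover.
\end{proof}

\subsection{The degree on the Albanese torus}

\begin{proposition} \label{propdegree}
Let $X$ be a non-algebraic, non-uniruled compact K\"ahler threefold of stable Albanese dimension. Let $f$ be an \'etale endomorphism of degree $d>1$. Then $\deg h=d$.
\end{proposition}

\begin{proof}
Assume that $\deg h<d$.

{\em Step 1. We may suppose that there are a fibration $\pi: X \to Y$ with $\dim Y \in \{1,2\}$ and a finite map $g: Y \to Y$ such that
\begin{itemize}
\item $\pi \circ f=g \circ \pi$ and $e:=d/\deg g>1$,
\item $\alpha$ contracts the fibres of $\pi$,
\item $g$ is \'etale if $Y$ is a curve.
\end{itemize}}

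If $A \neq 0$, let $\pi$ be the Stein factorisation of $\alpha$. Then $f$ descends to a finite map $g$, and $\deg g=\deg h|_{\alpha(X)} \leq \deg h<d$. In particular $\pi$ is not bimeromorphic. If $Y$ is a curve, it has positive genus, so $g$ is \'etale.

Let $A=0$. From $\chi(\sO_X)=d \cdot \chi(\sO_X)$ we get $\chi(\sO_X)=0$. Hence $h^{3,0}=1+h^{2,0} \geq 2$ by Theorem \ref{thmproj}. Choose an $f^*$-stable plane in $H^0(X,K_X)$. It defines a map $X \dashrightarrow \PP^1$, and $f$ induces an automorphism of $\PP^1$. The base ideal of this pencil is equal to its pull-back by $f$. The canonical principalisation of an ideal is a sequence of blow-ups with smooth centres that commutes with local isomorphisms \cite{BM97, Wlo09}. So $f$ lifts to an \'etale endomorphism of the blown-up threefold, which satisfies the same hypotheses as $X$. Thus we may suppose that the pencil is a morphism. For its Stein factorisation $\pi$, the map $g$ is an automorphism.

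{\em Step 2. The fibres of $\pi$.}
Let $Y^0 \subset Y$ be the set of smooth points that are regular values of $\pi$, and put $U=\pi^{-1}(Y^0)$. Let $F$ be a very general fibre. Each component of $f^{-n}(F)$ is again a very general fibre, and it covers $F$ with degree $e^n$. Hence $\chit(F)=0$, and
\begin{equation} \label{equnbounded}
\text{the image $M$ of $\pi_1(F)$ in $\pi_1(X)$ is not bounded.}
\end{equation}
Since $F$ is not uniruled, Theorem \ref{thmsurfaces} leaves four cases. In each of them we contradict Proposition \ref{proptori}. All the tori below lie in fibres of $\pi$, so they are contracted by $\alpha$.

{\em 1st case. $F$ is an elliptic curve.}
Then $M$ is the group of a family of elliptic curves. So it is bounded, contrary to \eqref{equnbounded}.

{\em 2nd case. $F$ is a minimal surface with $\kappa(F)=1$.}
Consider the relative Iitaka fibration $X \dashrightarrow \PP(\pi_*\sO_X(mK_X))$, for $m$ sufficiently divisible. It is holomorphic along $F$ and restricts to the elliptic fibration of $F$. So its general fibres form a family of elliptic curves on $X$.

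Let $F'$ be a component of $f^{-n}(F)$. The injection $H^0(F,mK_F) \to H^0(F',mK_{F'})$ is bijective, since both fibres are very general. Thus $f^n$ identifies the bases of the two elliptic fibrations. The preimage in $F'$ of a general elliptic fibre of $F$ is therefore connected, and it has degree $e^n$. So the group of our family is not bounded, a contradiction.

{\em 3rd case. $F$ is bielliptic.}
The group $\pi_1(F)$ acts on $\C^2$ by affine maps. Their linear parts have the form $\mathrm{diag}(1,\zeta)$ and are not all trivial. The translations form a lattice $\Lambda$, which is a characteristic subgroup of finite index. So $\Lambda \rtimes \pi_1(U)$ defines a finite cover of $U \times_{Y^0} U$, and this is a family of tori on $X$.

The two eigenlines meet $\Lambda$ in lattices $\Lambda_1$ and $\Lambda_2$. The first is the centre of $\pi_1(F)$, and the second is the saturation of $[\pi_1(F),\Lambda]$ in $\Lambda$. Both are thus invariant under monodromy, and they define two families of elliptic curves on $X$. Their groups $N_1$ and $N_2$ are bounded. But $N_1N_2$ has finite index in $M$, contrary to \eqref{equnbounded}.

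{\em 4th case. $F$ is a two-dimensional torus.}
By \eqref{equnbounded} and Proposition \ref{proptori} the monodromy of $U \to Y^0$ is infinite. A K\"ahler class $\omega$ on $X$ gives a real polarisation of this family, and hence a holomorphic period map from the universal cover of $Y^0$ to the Siegel half-space. This map is not constant, for otherwise the monodromy would preserve a lattice and a positive definite form. We draw two conclusions.

First, $Y^0$ is hyperbolic by Liouville's theorem. We have $g^{-1}(Y^0)=Y^0$, since $f$ and $g$ are \'etale and $f$ maps fibres onto fibres. As $\chit(Y^0)<0$, the map $g$ is an automorphism of finite order. Replacing $f$ by an iterate, we may suppose that $g=\mathrm{id}$.

Second, the smooth fibres are projective. Indeed, if a holomorphic two-form on $X$ were non-zero on one of them, its class would be a flat generator of $H^{2,0}=\bigwedge^2 H^{1,0}$ on all of them, and the period map would be constant. So every class in $H^2(X,\Q)$ has type $(1,1)$ on a smooth fibre, and a class close to $\omega$ restricts to a K\"ahler class. Since $X$ is not projective, Theorem \ref{thmproj}(3) shows that no curve in $X$ dominates $Y$.

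Now $f$ is an affine map of degree $d$ on each smooth fibre, and its linear part $u$ is locally constant on first homology. If $u-1$ were an isogeny, the fixed locus of $f$ would meet every smooth fibre in a non-empty finite set. It would then contain a curve dominating $Y$. As $u \neq 1$, it follows that the image of $u-1$ is an elliptic curve $E$. The cosets of these curves in the smooth fibres form a family of tori on $X$. Since $f$ induces a translation of $F/E$, the preimage of a coset under $f^n$ is a single coset, which covers it with degree $d^n$. So the group of this family is not bounded, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

The map $f$ is \'etale by Theorem \ref{thmbrunella} and Lemma \ref{lembasic}(2). By Lemma \ref{lembasic}(3) we may suppose that $X$ has stable Albanese dimension. Propositions \ref{propdegree} and \ref{propsplit} then give an \'etale cover $T \times Y$ with $T$ a torus of positive dimension. This cover is neither algebraic nor uniruled.

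If $\dim T=3$, we are in case (1a). If $\dim T=2$, then $a(T) \leq 1$ and $Y$ is a curve of positive genus. This is case (1a) or (2a). If $\dim T=1$, then $Y$ is a non-algebraic K\"ahler surface. By Theorem \ref{thmsurfaces}(2), applied to its minimal model, this is case (1b) or (2b). \qed

\section{Uniruled manifolds} \label{secuniruled}

In this section $X$ and $f$ are as in Theorem \ref{thmB}. We show first that $X$ is a $\PP^1$-bundle, and then we determine the bundle from the ramification divisor.

Let $\varphi: X \dashrightarrow Z$ be the rationally connected quotient. Since $X$ has a non-zero holomorphic two-form, $Z$ is a surface with $H^0(Z,K_Z) \neq 0$. We take it minimal. The general fibre $\ell$ is a smooth rational curve with $K_X \cdot \ell=-2$. By Proposition \ref{propcurves}(1), applied to a resolution of $\varphi$, the surface $Z$ is not algebraic. As $Z$ is not uniruled, $f$ maps general fibres to fibres, say with degree $e$. It thus induces a dominant map $g: Z \dashrightarrow Z$ of some degree $\delta$, and
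$$
d=\delta e.
$$

Let $S$ be the closure of the set of general fibres in the cycle space of $X$. This is an irreducible compact surface bimeromorphic to $Z$. The cycles $\ell_s$, $s \in S$, are connected and homologous to $\ell$.

\subsection{The rational curves do not degenerate}

For a compact one-dimensional subspace $C \subset X$ we set
$$
\iota(C)=2\chi(\sO_C)+K_X \cdot C.
$$

\begin{lemma} \label{lemiota}
We have $\iota(f^{-1}(C))=d \cdot \iota(C)$, where $f^{-1}(C)$ is the scheme-theoretic preimage. Moreover $\iota$ is bounded on the set of reduced curves of volume at most $c$.
\end{lemma}

\begin{proof}
The map $f$ is finite and flat, so $f_*\sO_X$ is locally free of rank $d$. If $R=K_X-f^*K_X$ is the ramification divisor, the discriminant gives $2c_1(f_*\sO_X)=-f_*R$. By Riemann--Roch on $C$,
$$
2\chi(\sO_{f^{-1}(C)})=2d\,\chi(\sO_C)-R \cdot f^*C=2d\,\chi(\sO_C)-K_X \cdot f^*C+d\,K_X \cdot C .
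$$
This is the first assertion.

On the compact space of cycles of volume at most $c$, the number $K_X \cdot C$ takes finitely many values. Let $B$ be a closed irreducible subvariety of this space. The reduced graph of the family of cycles over $B$ is flat with reduced fibres over a dense Zariski open subset of $B$. On this subset the Euler characteristic $\chi(\sO)$ of the support is constant. The second assertion follows by induction on $\dim B$.
\end{proof}

\begin{lemma} \label{lemdeltaone}
If $\delta=1$, every $\ell_s$ is a smooth rational curve with multiplicity one.
\end{lemma}

\begin{proof}
Since $e=d$, the pull-back of a general fibre is a general fibre. By continuity and the compactness of $S$, the pull-back of every $\ell_s$ belongs to $S$.

Let $\nu(s)$ be the sum of the multiplicities of $\ell_s$. This function is bounded, because the volume of $\ell_s$ is constant. Let $t \in S$ be any point where it is maximal. Then for every $n$, each component of $\ell_t$ pulls back under $f^n$ to an irreducible cycle of multiplicity one.

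Let $C$ be a reduced union of components of $\ell_t$. The space $f^{-n}(C)$ is generically reduced, and it is finite and flat over $C$, so it is reduced. Its volume is at most that of $\ell$. By Lemma \ref{lemiota} the sequence $d^n\iota(C)$ is bounded, so $\iota(C)=0$.

For two distinct components we have
$$
\iota(C_1 \cup C_2)=\iota(C_1)+\iota(C_2)-2\,\mathrm{length}(C_1 \cap C_2),
$$
so they are disjoint. As $\ell_t$ is connected, $\ell_t=mC$ with $C$ irreducible. Now $2=-mK_X \cdot C=2m\chi(\sO_C)$ gives $m=1$ and $C \simeq \PP^1$. In particular the maximum of $\nu$ is one, so the argument applies to every $t \in S$.
\end{proof}

\begin{lemma} \label{lemdeltabig}
If $\delta>1$, then $X$ has a holomorphic two-form without zeros, and every $\ell_s$ is a smooth rational curve with multiplicity one.
\end{lemma}

\begin{proof}
Choose $0 \neq \sigma_Z \in H^0(Z,K_Z)$ with $g^*\sigma_Z=\lambda\sigma_Z$. Integrating $\sigma_Z \wedge \bar\sigma_Z$ gives $|\lambda|^2=\delta$. Let $W$ be the zero set of $\sigma=\varphi^*\sigma_Z$. It misses the general fibre $\ell$, and $f^*\sigma=\lambda\sigma$ implies $f^{-1}(W) \subset W$.

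Let $r: Z \to Y$ be as in Theorem \ref{thmsurfaces}(2). Any meromorphic map from a compact manifold to $Z$ becomes holomorphic after composition with $r$. Indeed the fibres of a resolution by blow-ups are connected and projective, and $r$ contracts all curves. Thus $\psi=r \circ \varphi: X \to Y$ is a fibration. Likewise $r \circ g$ is holomorphic and contracts all curves, so $r \circ g=g_Y \circ r$ for a surjective morphism $g_Y: Y \to Y$. It is finite, since $Y$ is a curve or a surface without curves. Its degree is at least two. This is clear if $Y$ is a surface, and if $Y$ is a curve it follows from Proposition \ref{propcurves}(2), because $Z$ is not algebraic.

Suppose that $W \neq \emptyset$. Since $W$ does not dominate $Z$, the set $\Sigma=\psi(W)$ is finite. By Lemma \ref{lembasic}(4) we have $g_Y^{-1}(\Sigma) \subset \Sigma$. Counting points, we see that equality holds and that $g_Y$ permutes $\Sigma$. Replacing $f$ by an iterate, we obtain a point $y$ with $g_Y^{-1}(y)=\{y\}$.

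{\em 1st case. $Y$ is a curve.}
The finite measure $\mu=r_*(\sigma_Z \wedge \bar\sigma_Z)$ is positive on non-empty open sets. Since $|\lambda|^2=\delta$, it satisfies $\mu(g_Y^{-1}(V))=\mu(V)$ for every open set $V$. But $y$ is a critical fixed point of $g_Y$, so $g_Y^{-1}(V)$ contains the closure of $V$ if $V$ is a small disc around $y$. This is a contradiction.

{\em 2nd case. $Y$ is a surface.}
Since $Y$ contains no curve, $g_Y^n$ is \'etale outside a finite set. The preimage of a small punctured neighbourhood of $y$ is connected, because $Y$ is normal and $g_Y^{-n}(y)=\{y\}$. So the local fundamental group of $Y$ at $y$ has a subgroup of index $\delta^n$ for every $n$. But this group is finite.

Thus $\sigma$ has no zeros. Its kernel is a line subbundle $\sF \subset T_X$ with $\det(T_X/\sF)$ trivial, so $K_X \simeq \sF^*$. Let $\theta$ be a smooth semipositive $(1,1)$-form with kernel $\sF$. The continuous function $s \mapsto \int_{\ell_s}\theta$ vanishes for general $s$, hence everywhere. So the connected support $C$ of $\ell_s$ is tangent to the regular foliation $\sF$. It is therefore a single smooth leaf, and $K_X|_C \simeq K_C$. Writing $\ell_s=mC$, we get $2=-m \deg K_C$. Hence $m=1$ and $C \simeq \PP^1$.
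\end{proof}

\begin{proposition} \label{propsmooth}
The surface $S$ is smooth and $\varphi$ is a $\PP^1$-bundle $X \to S$. The induced map $g: S \to S$ is holomorphic and \'etale. If $\delta>1$, then $S$ is a torus.
\end{proposition}

\begin{proof}
Let $\sU \subset S \times X$ be the graph of the family $(\ell_s)$. By the two preceding lemmas all the cycles are smooth rational curves of multiplicity one. Hence $\sU \to S$ is a smooth morphism with fibres $\PP^1$. The projection $\sU \to X$ is bimeromorphic, and we claim that it is finite.

Let $\tilde S \to S$ be a resolution. Then $p: \sU \times_S \tilde S \to X$ is a bimeromorphic morphism of manifolds. Its Jacobian divisor $\Delta$ contains all the positive-dimensional fibres of $p$, and $\dim p(\Delta) \leq 1$. Since $\varphi$ is almost holomorphic, $\Delta$ misses the general fibre over $\tilde S$, so it is a union of such fibres. If infinitely many $\ell_s$ passed through one point, they would therefore all lie in $p(\Delta)$, which is impossible.

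As $X$ is normal, we get $\sU \simeq X$, and so $S$ is smooth. The map $f$ sends general fibres to fibres, hence all of them, so $g$ is holomorphic. The surface $S$ is a blow-up of $Z$. It is thus K\"ahler with $H^0(S,K_S) \neq 0$, and $g$ is \'etale by Lemma \ref{lembasic}(2). If $\delta>1$, then $\chit(S)=0$, and $K_S$ is trivial by Lemma \ref{lemdeltabig}. So $S$ is a torus.
\end{proof}

\subsection{Ramified endomorphisms}

Since $g$ is \'etale, $f$ is ramified if and only if $e>1$. Note also that the \'etale covers of $X$ are exactly the base changes by \'etale covers of $S$.

\begin{proposition} \label{propbundle}
Suppose that $e>1$. After an \'etale base change we have $X \simeq \PP(\sO_S \oplus L)$ for a line bundle $L$. If $\delta=1$, we can take $L$ trivial.
\end{proposition}

\begin{proof}
The statement concerns only $X$, so we are free to replace $f$ by an iterate. The ramification divisor $R$ of $f$ cuts out on every fibre the ramification divisor of a map $\PP^1 \to \PP^1$ of degree $e$. Therefore
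\begin{equation} \label{eqfibre}
R|_{\ell_s} \text{ has degree $2e-2$ and multiplicities at most $e-1$, for every $s \in S$.}
\end{equation}
In particular $R$ is finite over $S$. Let $P_n$ be the union of the prime divisors along which $f^n$ has the largest possible ramification index $e^n$.

{\em 1st case. Some $P_n$ is empty.}
We may suppose that $R=\sum a_iD_i$ with all $a_i<e-1$. Put $H=-\frac12 K_{X/S}$. We have $H^2 \in \varphi^*H^4(S,\Q)$, because $X$ is the sphere bundle of a real vector bundle of rank three, and $4H^2$ is the pull-back of its Pontryagin class. Write $f^*H=eH+\varphi^*\beta$. Then $2e\beta=\varphi_*(f^*H^2)=0$, so in rational cohomology
$$
R=2f^*H-2H=(2e-2)H.
$$

Fix a K\"ahler class $\omega$ on $S$. For a class $D=kH+\varphi^*\gamma$ put $k(D)=k$ and $m(D)=\gamma \cdot \omega$. Then $m(R)=0$ and
$$
D \cdot D' \cdot \varphi^*\omega=k(D)m(D')+k(D')m(D).
$$
Let $D \leq R$ be a reduced divisor. Differentiating its equation along the fibres gives a section of $\sO_D(K_{X/S}+D)$ that vanishes exactly where $D \to S$ is not \'etale. Its zero set is empty or a curve, and $\varphi^*\omega$ is positive on all curves in $D$. Hence
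\begin{equation} \label{eqdisc}
2(k(D)-1)\,m(D)=(K_{X/S}+D) \cdot D \cdot \varphi^*\omega \geq 0,
\end{equation}
with equality only if $D$ is \'etale over $S$.

If $m(D_i)<0$, then $k(D_i)=1$ by \eqref{eqdisc}, and we get the contradiction
$$
0 \leq (R-a_iD_i) \cdot D_i \cdot \varphi^*\omega=2(e-1-a_i)\,m(D_i)<0.
$$
Since $\sum a_i\,m(D_i)=0$, all the $m(D_i)$ vanish. By \eqref{eqdisc} the divisor $\sum D_i$ is \'etale over $S$. Its degree is at least three, because $a_i<e-1$. After an \'etale base change the bundle thus has three disjoint sections, so it is trivial.

{\em 2nd case. No $P_n$ is empty.}
Ramification indices are multiplicative, so $P_{n+1} \subset P_n$ and $f(P_{n+1}) \subset P_n$. Thus the $P_n$ stabilise at a non-zero divisor $P$ with $f(P) \subset P$. By \eqref{eqfibre} the divisor $P$ meets every fibre transversally in one or two points, and it is disjoint from $R'=R-(e-1)P$. On each fibre $f$ is totally ramified at these points, so they have distinct images. Hence $f^*P=eP$.

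If $P$ is a section, put $D=P$. The complement $X \setminus D$ is a bundle of affine lines containing $R'$. The barycentres of the $e-1$ points of $R'$ in the fibres form a holomorphic section disjoint from $D$. If $P$ has degree two over $S$, we make an \'etale base change that splits $P$ and to which $f$ lifts. We then replace $f$ by $f^2$ and let $D$ be a component of $P$.

In both situations we have two disjoint sections, and one of them satisfies $f^*D=eD$. So $X \simeq \PP(\sO_S \oplus L)$, where $L$ is the normal bundle of $D$, and
$$
g^*L \simeq L^{\otimes e}.
$$

Suppose finally that $\delta=1$. Then $g$ is an automorphism, so its eigenvalues on $H^*(S,\Q)$ are algebraic units, and $e$ is not among them. Hence $c_1(L)$ is torsion, and $g^*-e$ is an isogeny of $\mathrm{Pic}^0(S)$. Some power of $L$ lies in the finite kernel of this isogeny. So $L$ is torsion, and it becomes trivial on an \'etale cover.
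\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

By Proposition \ref{propsmooth} the threefold $X$ is a $\PP^1$-bundle over a non-algebraic K\"ahler surface $S$. We have $a(S) \leq 1$ and $a(S) \leq a(X) \leq a(S)+1$. Each of the three descriptions in the theorem persists under \'etale base change. So by Lemma \ref{lembasic}(3) we can always enlarge the cover until $f$ lifts. The lift has the same degrees $e$ and $\delta$.

If $\delta=1$, then $e=d>1$. By Proposition \ref{propbundle} we may suppose that $X=S \times \PP^1$, so $a(X)=a(S)+1$. This is case (1).

If $\delta>1$ and $e>1$, then $S$ is a torus, and Proposition \ref{propbundle} gives case (2).

If $e=1$, then $f$ is \'etale and $\delta=d>1$, so $S$ is again a torus. The obstruction to lifting the structure group of the bundle from $\mathrm{PGL}_2$ to $\mathrm{SL}_2$ lies in $H^2(S,\Z/2)$. Multiplication by two on $S$ acts by zero on this group. After this base change we thus have $X=\PP(\sE)$. Finally $K_X^3=(f^*K_X)^3=d \cdot K_X^3$, so
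$$
0=-K_X^3=2\big(c_1^2(\sE)-4c_2(\sE)\big).
$$
This is case (3). \qed

\end{document}
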